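\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{{\mathbb A}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ess}{\mathrm{ess}}
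\newcommand{\dis}{\mathrm{dis}}

\begin{document}
\title{Sharp bounds for second order spectra and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a self-adjoint operator. We find the optimal form of the theorem of Boulton and Strauss which locates and counts the points of a second order spectrum near a group of eigenvalues of $A$. The radius of the enclosure and the threshold for the count are both best possible, and neither depends on the number of eigenvalues or on their multiplicities. We then show, for an arbitrary trial space, that each conjugate pair near an eigenvalue of multiplicity $m$ is governed by its own eigenvector approximation error, up to a term $\frac2\pi\log m$ which is of the correct size. This term is responsible for a failure of convergence: second order spectra can miss eigenvalues of infinite multiplicity, and even the whole spectrum of a bounded operator. The latter answers a question of Shargorodsky.
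\\\\
Keywords: second order spectrum, multiplicity, spectral pollution, projection methods, triangular truncation.\\\\
2020 Mathematics Subject Classification: 47A58, 47A75, 65J10.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a self-adjoint operator on a Hilbert space $\cH$ and let $\cL$ be a finite-dimensional subspace of its domain. The second order spectrum $\Spec_2(A,\cL)$ was introduced by Davies \cite{da}. Each of its points $z$ certifies that $[\Re z-|\Im z|,\Re z+|\Im z|]$ meets $\Spec(A)$; \cite{sh00,lesh}. It can therefore be used in gaps of the essential spectrum, where the Galerkin method suffers from spectral pollution.

Convergence to the discrete spectrum was proved in \cite{bo1,bo2}. Boulton and Strauss \cite[Theorem~7]{bost} gave a quantitative version which accounts for multiplicity. If $\cL\subset\Dom(A^2)$ approximates a group of eigenvectors within $\kappa\varepsilon^2$ in the graph norm of $A^2$, then an eigenvalue of multiplicity $m_j$ in the group attracts exactly $m_j$ conjugate pairs to within distance $\varepsilon$. The constant $\kappa$ deteriorates with the number of eigenvalues and with their multiplicities. Numerical experiments in \cite[\S4.1--4.2]{bost} suggested two further statements. The error should be comparable to the approximation error in the graph norm of $A$; and if only $l$ eigenvectors of a multiple eigenvalue are well approximated, then only $l$ pairs should be close to it. Boulton and Hobiny \cite{boho} passed to the graph norm of $A$, keeping the square root. Strauss \cite{str} obtained the optimal order: along a convergent sequence of trial spaces, the error is $O(\delta)$, where $\delta$ is the gap from the whole eigenspace to the trial space. To our knowledge this is the best earlier result. It is an asymptotic upper bound, and it leaves open the best constants and the behaviour of the individual pairs.

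Section~\ref{basics} collects the facts about the quadratic pencil that we need, including a factorisation.

Section~\ref{cluster} contains our main result, Theorem~\ref{main}. Consider the eigenvalues in an interval free of essential spectrum. Let $\delta$ be a suitably normalised graph norm error for their eigenspace, and let $\rho$ be the pseudo-hyperbolic distance to them in the disc having that interval as a diameter. Then every second order spectral point in the disc satisfies
\[
\rho^2(1-\rho^2)\le\delta^2(1+\rho^2)^2,
\]
and the multiplicities are reproduced as soon as $\delta<1/\sqrt8$. Equality occurs for every configuration of eigenvalues, and $1/\sqrt8$ cannot be increased. The count uses the homotopy idea of \cite{bost}.

In Section~\ref{individual} we remove all approximation hypotheses. Let $\lambda$ be an eigenvalue of multiplicity $m$, at distance $d>0$ from the rest of the spectrum. Let $z_j,\overline{z_j}$ be the $j$th closest pair to $\lambda$, and let $\delta_j$ be the error with which $\cL$ captures $j$ independent eigenvectors. Theorem~\ref{two-sided} shows that
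\[
\left|\frac{d}{|z_j-\lambda|}-\frac{d}{\delta_j}\right|\le\frac2\pi\log m+9
\]
for every $\cL$ and every $j$. This proves both statements suggested in \cite{bost}, in the strong form $|z_j-\lambda|/\delta_j\to1$ as $\delta_j\to0$. The term $\frac2\pi\log m$ is optimal up to an additive constant. It comes from the logarithm in Kahan's work on nearly Hermitian matrices \cite{ka1,ka2}.

The last section shows that finite multiplicity is indispensable. Shargorodsky \cite{sh13} constructed operators whose spectrum is a finite union of intervals, and whose second order spectra miss all but one point of each interval. He asked whether the limit set can be disjoint from the spectrum. Theorem~\ref{limit} shows that it can. In fact, for every $A$ on a separable space with at least three points of essential spectrum, the closure of the discrete spectrum is the only part of $\Spec(A)$ which is always captured. Our examples adapt the construction in \cite{sh13} of factorised pencils from triangular Toeplitz matrices and conformal maps.

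\subsection{Notation}
We write $\Spec_\dis(A)$ for the set of isolated eigenvalues of finite multiplicity and $\Spec_\ess(A)$ for the rest of the spectrum. The domain $\Dom(A)$ carries the graph norm $\|u\|_1=(\|u\|^2+\|Au\|^2)^{1/2}$. Trial spaces are finite-dimensional subspaces of $\Dom(A)$. As in \cite{bost}, $\Lambda_1$ is the class of sequences $(\cL_n)$ of trial spaces with $\dist_{\Dom(A)}(f,\cL_n)\to0$ for all $f\in\Dom(A)$.

The open and closed discs with diameter $[a,b]$ are $\D(a,b)$ and $\D[a,b]$, and $\D=\D(-1,1)$. For $-1<t<1$ we put
\[
F_t(z)=\frac{z-t}{1-tz}.
\]
The open $\varepsilon$-neighbourhood of $\Omega\subset\C$ is $[\Omega]_\varepsilon$. We write $\lim\Omega_n=\Omega$ if $\dist(z,\Omega_n)\to0$ for $z\in\Omega$ and $\liminf\dist(z,\Omega_n)>0$ for $z\notin\Omega$.

For a matrix $X$, we put $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$. Its singular values are $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$. Inner products are linear in the first argument.

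\section{The quadratic pencil}\label{basics}

\begin{definition}[See \cite{lesh}]
Let $\cL$ be a trial space and let $Q(z)$ be the matrix, in some basis of $\cL$, of the form
\[
q_z(u,v)=\langle(A-z)u,(A-\overline z)v\rangle .
\]
The second order spectrum $\Spec_2(A,\cL)$ is the set of zeros of $\det Q$. The multiplicity of one of its points is the order of the zero.
\end{definition}

\subsection{Multiplicity and mapping}
This notion of multiplicity is the algebraic multiplicity of \cite{bost}. Since $Q(x)\ge0$ for real $x$, the zeros of $\det Q$ form $\dim\cL$ conjugate pairs, where real pairs are allowed. A real number belongs to $\Spec_2(A,\cL)$ if and only if $\cL$ contains a corresponding eigenvector of $A$. The leading coefficient of $Q$ is a Gram matrix, so the zeros depend continuously on the coefficients of $Q$.

We will use the mapping property \cite[Lemma~3]{bost}, for matrices only. If $F=f/g$ is a real M\"obius transformation, with $f$ and $g$ affine and $g(A)$ boundedly invertible, then
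\begin{equation}\label{map}
\Spec_2(F(A),g(A)\cL)=F(\Spec_2(A,\cL))
\end{equation}
and multiplicities are preserved.

\subsection{Factorisation}
The next lemma is a special case of the existence theorem for algebraic Riccati equations; see \cite{laro}. We include a short proof.

\begin{lemma}\label{factor}
Let $L$ and $M$ be Hermitian matrices with $M\ge L^2$. There exists $K\ge0$ such that $X=L+iK$ satisfies $X^*X=M$. Consequently
\[
I-2zL+z^2M=(I-zX^*)(I-zX).
\]
\end{lemma}
\begin{proof}
Let $D=M-L^2$ and $c=\|D\|^{1/2}$. We seek a zero of $\Phi(K)=D-K^2-i(LK-KL)$. Put $\varphi(t)=\min\{\max\{t,0\},c\}$. By Brouwer's theorem, the map $K\mapsto\varphi(K+\Phi(K))$ has a fixed point $K$ in the set $\{0\le K\le c\}$.

Let $u$ be a unit eigenvector of $K+\Phi(K)$ with eigenvalue $t$. Then $Ku=\varphi(t)u$ and $\Phi(K)u=(t-\varphi(t))u$, so
\[
t-\varphi(t)=\langle\Phi(K)u,u\rangle=\langle Du,u\rangle-\varphi(t)^2 .
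\]
If $t<0$, the left side is negative and the right side is not. If $t>c$, the left side is positive and the right side is not. Hence $t=\varphi(t)$ for every eigenvalue, and $\Phi(K)=0$.
\end{proof}

\subsection{Trial spaces with a prescribed factor}

\begin{lemma}\label{realise}
Let $X\in\C^{m\times m}$ satisfy $\|\Re X\|\le1$ and $X^*X\ge I$. Let $A_0=0\oplus I\oplus(-I)$ on $\C^{3m}$, and let $E$ be the projection onto its kernel. There is a linear map $J:\C^m\to\C^{3m}$ such that
\[
\|A_0Ju\|=\|(I-E)Ju\|=\|u\|,\qquad\|EJu\|^2=\|Xu\|^2-\|u\|^2,
\]
and the conjugate pairs of $\Spec_2(A_0,J\C^m)$ are $1/x,1/\overline x$, where $x$ runs over the eigenvalues of $X$.
\end{lemma}
\begin{proof}
With $L=\Re X$, take
\[
Ju=(X^*X-I)^{1/2}u\oplus\Big(\frac{I+L}2\Big)^{1/2}u\oplus\Big(\frac{I-L}2\Big)^{1/2}u .
\]
Then $Q(z)=I-2zL+z^2X^*X=(I-zX^*)(I-zX)$.
\end{proof}

We will apply this to $X=f(S_m)$, where $S_m$ is the $m\times m$ nilpotent shift and $f$ is analytic in $\D$. The only eigenvalue of this matrix is $f(0)$. For bounded $f$, it is the compression of multiplication by $f$ on the Hardy space $H^2$ to the polynomials of degree less than $m$. Applying this to $f(r\,\cdot)$ with $r\uparrow1$ gives two standard facts for any analytic $f$. The numerical range of $f(S_m)$ lies in the closed convex hull of $f(\D)$, and $\|f(S_m)\|$ increases to $\sup_\D|f|$ as $m\to\infty$.

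\section{Groups of eigenvalues and multiplicity}\label{cluster}

\subsection{Distance to a group of eigenvalues}
An affine change of $A$ takes any bounded interval to $(-1,1)$. In this section we therefore assume that
\begin{equation}\label{hyp}
(-1,1)\cap\Spec(A)=\{\lambda_1<\dots<\lambda_s\}\subseteq\Spec_\dis(A).
\end{equation}
The points $\pm1$ may belong to the spectrum. Let $m_j$ be the multiplicity of $\lambda_j$, let $\cE$ be the sum of the eigenspaces, and let $E$ be the orthogonal projection onto $\cE$. The pseudo-hyperbolic distance from $z\in\D$ to the group is
\[
\rho(z)=\min_{1\le j\le s}|F_{\lambda_j}(z)| .
\]

\begin{definition}
The approximation error of a trial space $\cL$ is
\[
\delta(\cL)=\sup_{\lambda_1\le t\le\lambda_s}\ \sup_{\phi\in\cE\setminus\{0\}}\ \inf_{\substack{u\in\cL\\ Eu=\phi}}\frac{\|(A-t)(u-\phi)\|}{\|(I-tA)\phi\|}.
\]
\end{definition}

This number is finite if and only if $E\cL=\cE$, and then the infimum is attained. For a single eigenvalue $\lambda_1=0$, the quotient is simply $\|A(u-\phi)\|/\|\phi\|$. We compare $\delta(\cL)$ with the usual graph norm distance in Corollary~\ref{euclid}.

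\begin{lemma}\label{outside}
Let $w=re^{i\theta}$ with $0<r<1$ and $0<\theta<\pi$. For $-1\le\tau\le1$,
\[
\Im\frac{(1-w^2)^2}{w(1-\tau w)^2}\le-\frac{(1-r^2)\sin\theta}{r}.
\]
\end{lemma}
\begin{proof}
By continuity we may take $|\tau|<1$. The function
\[
H(w)=\frac{(1-w^2)^2}{w(1-\tau w)^2}-w-\frac1w
\]
is analytic on $\overline\D$ and real on $[-1,1]$. On the upper unit semicircle,
\[
\Im H(e^{i\theta})=-4\sin^2\theta\ \Im\frac1{e^{-i\theta}-2\tau+\tau^2e^{i\theta}}\le0 .
\]
By the maximum principle, $\Im H\le0$ in the upper half-disc. This is the claim.
\end{proof}

\begin{lemma}\label{inside}
Let $z\in\D$ with $\Im z>0$. There exists $t\in[\lambda_1,\lambda_s]$ such that $w=F_t(z)=re^{i\theta}$ and $\mu_j=F_t(\lambda_j)$ satisfy
\[
r\le\rho(z)\qquad\text{and}\qquad
\Im\frac{(1-w^2)^2}{w(w-\mu_j)^2}\le\frac{(1+r^2)^2\sin\theta}{r\,\rho(z)^2}\quad\text{for all }j.
\]
\end{lemma}
\begin{proof}
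If $\Re F_t(z)$ vanishes for some $t\in[\lambda_1,\lambda_s]$, choose that $t$. Otherwise it has constant sign; choose $t=\lambda_s$ if it is positive and $t=\lambda_1$ if it is negative. In all cases $\mu_j\Re w\le0$ for every $j$. Hence $|1-\mu_jw|\ge1$ and
\[
|w-\mu_j|^2-r^2|1-\mu_jw|^2=\mu_j^2(1-r^4)-2(1-r^2)\mu_j\Re w\ge0 .
\]
Since $|F_{\lambda_j}(z)|=|F_{\mu_j}(w)|$, we get $r\le\rho(z)\le|w-\mu_j|$. So the modulus of
\[
G=\frac{(1-w^2)^2}{w(w-\mu_j)^2}=\Big(\frac1w-w\Big)^2\frac{w}{(w-\mu_j)^2}
\]
is at most $(1+r^2)^2/(r\rho(z)^2)$. It remains to check that $\sin(\arg G)\le\sin\theta$.

This is trivial if $\theta=\pi/2$. By the symmetry $(w,\mu_j)\mapsto(-\overline w,-\mu_j)$, we may then assume that $0<\theta<\pi/2$ and $\mu_j\le0$. In this case $\arg(1/w-w)\in(-\pi/2,0)$ and $\arg(w-\mu_j)\in(0,\theta]$. Thus $\arg G\in(-\pi-\theta,\theta)$, and on this interval the sine does not exceed $\sin\theta$.
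\end{proof}

\subsection{Main result}
For $0\le\delta\le1/\sqrt8$, the solutions in $[0,1]$ of the equation $\rho^2(1-\rho^2)=\delta^2(1+\rho^2)^2$ are
\[
\rho_\pm=\left(\frac{1-2\delta^2\pm\sqrt{1-8\delta^2}}{2(1+\delta^2)}\right)^{1/2}.
\]
They satisfy $\rho_-\le1/\sqrt3\le\rho_+$ and $\rho_-\le2\delta$. Moreover $\rho_-=\delta+O(\delta^3)$ and $\rho_+=1-O(\delta^2)$ as $\delta\to0$.

\begin{theorem}\label{main}
Assume \eqref{hyp} and let $\cL\subset\Dom(A)$ be a trial space with $\delta=\delta(\cL)<\infty$.
\begin{itemize}
\item[(i)] Every $z\in\Spec_2(A,\cL)\cap\D$ satisfies
\begin{equation}\label{mainineq}
\rho(z)^2\big(1-\rho(z)^2\big)\le\delta^2\big(1+\rho(z)^2\big)^2 .
\end{equation}
\item[(ii)] Let $\delta<1/\sqrt8$. Then $\Spec_2(A,\cL)$ does not meet $\{z\in\D:\rho_-<\rho(z)<\rho_+\}$. If $\Omega$ is a connected component of $\{z\in\D:\rho(z)\le\rho_-\}$, the total multiplicity of $\Spec_2(A,\cL)\cap\Omega$ is $2\sum_{\lambda_j\in\Omega}m_j$.
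\end{itemize}
\end{theorem}
\begin{proof}
If $z$ is real, then it is an eigenvalue and $\rho(z)=0$. By symmetry we may thus assume that $\Im z>0$. Take $t$ and $w=re^{i\theta}$ from Lemma~\ref{inside}, and set
\[
Y=F_t(A)\!\upharpoonright\!\cE,\qquad T=(I-tA)(A-t)^{-1}\!\upharpoonright\!\cE^\perp .
\]
The eigenvalues of $Y$ are the $\mu_j$. The operator $T$ is a self-adjoint contraction, because $|1-tx|\le|x-t|$ for real $x$ with $|x|\ge1$. For $v\in\cL$ write
\[
v'=(I-tA)Ev,\qquad v''=(A-t)(I-E)v .
\]
The identity $(1+tw)(x-z)=(x-t)-w(1-tx)$ gives
\[
(1+tw)^2q_z(u,v)=\langle(Y-w)^2u',v'\rangle+\langle(I-wT)^2u'',v''\rangle .
\]
Let $u\in\cL\setminus\{0\}$ be such that $q_z(u,v)=0$ for all $v\in\cL$. Put $\psi=(Y-w)^2u'$ and $h=(I-wT)^2u''$. These vectors are not both zero, and
\begin{equation}\label{weak}
\langle\psi,v'\rangle+\langle h,v''\rangle=0\qquad\forall v\in\cL .
\end{equation}

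We test \eqref{weak} with two vectors. By the definition of $\delta$, there is $v\in\cL$ with $v'=\psi$ and $\|v''\|\le\delta\|\psi\|$. This yields $\|\psi\|\le\delta\|h\|$, and in particular $h\ne0$. Taking $v=u$ and conjugating yields
\[
\langle(Y-w)^{-2}\psi,\psi\rangle+\langle(I-wT)^{-2}h,h\rangle=0 .
\]
Multiply by $(1-w^2)^2/w$ and take imaginary parts. The spectral theorem and Lemmas~\ref{outside} and \ref{inside} give
\[
\frac{(1-r^2)\sin\theta}{r}\,\|h\|^2\le\frac{(1+r^2)^2\sin\theta}{r\,\rho(z)^2}\,\|\psi\|^2 .
\]
Hence $\rho(z)^2\le\delta^2(1+r^2)^2/(1-r^2)$. The right side increases with $r$, and $r\le\rho(z)<1$. This proves (i), and with it the first claim in (ii).

For the count, choose $u_1,\dots,u_m\in\cL$ such that the $Eu_i$ form an orthonormal basis of $\cE$ consisting of eigenvectors. Let $\cL'=\cL\cap\cE^\perp$ and
\[
\cL_\xi=\Span\{Eu_i+\xi(I-E)u_i\}_{i=1}^m+\cL',\qquad0\le\xi\le1 .
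\]
These spaces have constant dimension, and $\cL_1=\cL$. They contain $(E+\xi(I-E))\cL$, so $\delta(\cL_\xi)\le\xi\delta$. By (i), no $\Spec_2(A,\cL_\xi)$ meets $\{\rho_-<\rho<\rho_+\}$. The set $\{\rho\le\rho_-\}$ is a finite union of compact discs in $\D$. By continuity of the zeros, the total multiplicity in $\Omega$ is independent of $\xi$.

For $\xi=0$ we have $\cL_0=\cE\oplus\cL'$ and
\[
\det Q(z)=\prod_{j=1}^s(\lambda_j-z)^{2m_j}\,\det Q'(z),
\]
where $Q'$ is the pencil of $\cL'$. Since $\delta(\cL_0)=0$, part (i) shows that a zero of $\det Q'$ in $\D$ must be one of the $\lambda_j$. Then $\cL'$ would contain a nonzero vector of $\cE$, which is impossible.
\end{proof}

None of the constants in Theorem~\ref{main} can be improved.

\begin{example}\label{sharp1}
Let $e_0,e_+,e_-$ be orthonormal eigenvectors of $A$ with eigenvalues $0,1,-1$. Let $\delta>0$ and
\[
\cL=\Span\Big\{e_0+\delta\,\frac{e_++e_-}{\sqrt2},\ \frac{e_+-e_-}{\sqrt2}\Big\}.
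\]
Then
\[
Q(z)=\begin{pmatrix}z^2+\delta^2(1+z^2)&-2\delta z\\-2\delta z&1+z^2\end{pmatrix},\qquad
\det Q(z)=z^2(1+z^2)+\delta^2(1-z^2)^2 .
\]
To obtain any group of eigenvalues containing $0$, add further eigenvectors to $A$ and include them in $\cL$. A one-dimensional minimisation gives
\[
\min_{u\in\cL,\ Eu=e_0}\|(A-t)(u-e_0)\|=\frac{\delta(1-t^2)}{\sqrt{1+t^2}}\le\delta,
\]
with equality at $t=0$. So $\delta(\cL)=\delta$.

For $\delta\le1/\sqrt8$, the four zeros displayed above are $\pm i\rho_-$ and $\pm i\rho_+$. Since $\rho(iy)=|y|$, they all give equality in \eqref{mainineq}. For $\delta\ge1/\sqrt8$, the four zeros have the same modulus. Then, for $s=1$, no disc centred at $0$ carries total multiplicity $2m_1$.

Both $\delta(\cL)$ and $\rho$ are invariant under the transformation \eqref{map} with $F=F_t$. Hence equality in \eqref{mainineq} occurs near any chosen member of any group of eigenvalues.
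\end{example}

We now restate the result in the form of \cite[Theorem~7]{bost}. The intervals called $(a-d,b+d)$ and $(a,b)$ there become $(-1,1)$ and $(-k,k)$ here. The hypothesis is now linear in $\varepsilon$, it involves only $\Dom(A)$, and its constant is independent of $s$ and of the $m_j$.

\begin{corollary}\label{euclid}
Assume \eqref{hyp}. Let $0<k<1$ be such that $\lambda_0:=-k<\lambda_1$ and $\lambda_s<k=:\lambda_{s+1}$. Suppose that
\[
\eta:=\max_{\phi\in\cE,\ \|\phi\|=1}\dist_{\Dom(A)}(\phi,\cL)<1
\qquad\text{and}\qquad\varepsilon>\frac{12\,\eta}{(1-k^2)^2(1-\eta)} .
\]
Then
\[
\Spec_2(A,\cL)\cap\D(-k,k)\subset\bigcup_{j=1}^s\D(\lambda_j-\varepsilon,\lambda_j+\varepsilon).
\]
If also $2\varepsilon\le\min_{0\le j\le s}(\lambda_{j+1}-\lambda_j)$, the $j$th disc carries total multiplicity $2m_j$.
\end{corollary}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $\Dom(A)$ onto $\cL$. For $\phi\in\cE$ and $u=\Pi\phi$ we have $\|Eu\|\ge(1-\eta)\|\phi\|$, so $E\Pi$ maps $\cE$ onto itself. For $|t|\le k$,
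\[
\|(A-t)(u-Eu)\|\le\sqrt2\,\eta\|\phi\|\qquad\text{and}\qquad\|(I-tA)Eu\|\ge(1-k^2)\|Eu\| .
\]
Hence
\[
\delta=\delta(\cL)\le\frac{\sqrt2\,\eta}{(1-k^2)(1-\eta)}<\frac{(1-k^2)\varepsilon}8 .
\]
On $\D(-k,k)$ we have $1-\rho^2\ge(1-k^2)^2/4$. So \eqref{mainineq} gives $\rho(z)\le4\delta/(1-k^2)<\varepsilon/2$ for the points of $\Spec_2(A,\cL)$ in that disc. The inclusion follows from $|z-\lambda_j|\le2|F_{\lambda_j}(z)|$.

Under the further hypothesis, $\varepsilon<1/2$. Then $\delta<1/16$, and the same points satisfy $\rho(z)<1/4<\rho_+$. The discs $\{|F_{\lambda_j}|\le\rho_-\}$ lie in the disjoint discs $\D(\lambda_j-\varepsilon,\lambda_j+\varepsilon)\subset\D(-k,k)$. Theorem~\ref{main}(ii) completes the proof.
\end{proof}

Conversely, $\eta\le C\delta(\cL)$ with $C$ depending only on $k$, since $\|v\|_1\le C\|(A-t)v\|$ on $\cE^\perp\cap\Dom(A)$ for $|t|\le k$. So the two measures of error are equivalent when they are small.

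\section{Convergence of individual conjugate pairs}\label{individual}

\subsection{Matrices with bounded real part}
Let
\[
\gamma(p)=\frac2\pi\log p+\frac4\pi .
\]
The following is a block form of Kahan's inequality \cite{ka1}. For the constant $2/\pi$ and the cotangent sum behind it, see \cite{scho,pok,mat}.

\begin{lemma}\label{kahan}
Let $X=L+iK$, with $L$ and $K$ Hermitian, be block upper triangular with $p$ diagonal blocks. If $K_0$ is the block diagonal part of $K$, then $\|K-K_0\|\le\gamma(p)\|L\|$.
\end{lemma}
\begin{proof}
The blocks of $K-K_0$ are $i\sgn(j-k)L_{jk}$. Let $\theta_l=(2l-1)\pi/p$. For $q\ge1$,
\[
\cot(\theta/2)\sin q\theta=1+2\cos\theta+\dots+2\cos(q-1)\theta+\cos q\theta .
\]
Also $\sum_{l=1}^p\cos q\theta_l=0$ for $0<q<p$. Therefore $\frac1p\sum_l\cot(\theta_l/2)\sin q\theta_l=\sgn q$ for $|q|<p$. Let $U_l$ be the unitary matrix which equals $e^{ij\theta_l}I$ on the $j$th block. Then
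\[
K-K_0=\frac1{2p}\sum_{l=1}^p\cot(\theta_l/2)\,(U_lLU_l^*-U_l^*LU_l).
\]
Finally,
\[
\frac1p\sum_{l=1}^p|\cot(\theta_l/2)|\le\frac4\pi\sum_{l\le p/2}\frac1{2l-1}\le\gamma(p).\qedhere
\]
\end{proof}

A direct application of this lemma would produce the logarithm of $\dim\cL$. The next lemma replaces the dimension by the number of large eigenvalues of $K$.

\begin{lemma}\label{rank}
Let $X=L+iK\in\C^{n\times n}$, where $L=L^*$, $\|L\|\le1$ and $K\ge0$. Let $\kappa_1\ge\dots\ge\kappa_n$ be the eigenvalues of $K$, and suppose that at most $m\ge1$ of them exceed $1$. Order the eigenvalues of $X$ so that $|x_1|\ge\dots\ge|x_n|$. Then
\[
|x_j|-1-\gamma(j)\le\kappa_j\le|x_j|+5+\gamma(10m).
\]
\end{lemma}
\begin{proof}
Take $X$ upper triangular with diagonal $x_1,\dots,x_n$. We have $|\Re x_i|\le1$ and $\Im x_i\ge0$, so $\Im x_i\ge|x_j|-1$ for $i\le j$. By Lemma~\ref{kahan}, the leading $j\times j$ block of $K$ is bounded below by $|x_j|-1-\gamma(j)$. The first inequality follows from the min-max principle.

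Let $X'=L'+iK'$ be the trailing block of $X$, with diagonal $x_j,\dots,x_n$. By interlacing, $\kappa_j\le\|K'\|$ and $G=(K'-I)_+$ has rank at most $m$. Write $X'=R+iG$, so that $\|R\|\le2$. Put $r=\max\{|x_j|,4\}$. We claim that
\begin{equation}\label{trace}
\tr G<5mr .
\end{equation}
Let $\tau=\tr G/(mr)$ and consider
\[
\Delta(w)=\frac{\det(I-wX')}{\det(I-wR)}=\det\big(I-iw(I-wR)^{-1}G\big),\qquad|w|<1/r .
\]
This function is analytic and has no zeros. Moreover $\Delta(0)=1$ and $\Delta'(0)=-i\tr G$. As $\|(I-wR)^{-1}\|\le2$,
\[
|\Delta(w)|\le\prod_{i\le m}\big(1+2\sigma_i(G)/r\big)\le(1+2\tau)^m .
\]
Carath\'eodory's inequality states that $|g'(0)|\le2r\sup\Re g$ if $g$ is analytic for $|w|<1/r$ and $g(0)=0$. For $g=\log\Delta$ it gives $\tau\le2\log(1+2\tau)$. Since $2\log11<5$, concavity forces $\tau<5$. This proves \eqref{trace}.

The diagonal entries of $G$ lie in $[0,r]$, because $0\le G\le K'$. Split the indices into consecutive blocks, making each in turn as long as possible subject to the trace of $G$ on it being at most $r$. Any two adjacent blocks together have trace greater than $r$. By \eqref{trace}, there are at most $10m$ blocks. Since $K'\le G+I$, each diagonal block of $K'$ has norm at most $r+1$. Lemma~\ref{kahan} now gives $\|K'\|\le r+1+\gamma(10m)$.
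\end{proof}

\subsection{The two-sided estimate}
Let $\lambda$ be an isolated eigenvalue of $A$, of finite or infinite multiplicity, with
\[
d=\dist(\lambda,\Spec(A)\setminus\{\lambda\})<\infty .
\]
Now $\cE$ is the eigenspace of $\lambda$ and $E$ is the orthogonal projection onto it. For a trial space $\cL$ of dimension $n$, define
\[
\delta_j=\min_{\substack{V\subset\cL\\ \dim V=j}}\ \max_{u\in V\setminus\{0\}}\frac{\|(A-\lambda)(u-Eu)\|}{\|Eu\|},\qquad j=1,\dots,n .
\]
The quotient is $\infty$ when $Eu=0$, so $\delta_j=\infty$ for $j>\dim\cE$. List the conjugate pairs $z_j,\overline{z_j}$ of $\Spec_2(A,\cL)$ with multiplicity, so that $|z_1-\lambda|\le\dots\le|z_n-\lambda|$.

\begin{theorem}\label{two-sided}
Let $\cL\subset\Dom(A)$ be any trial space and let $m=\min\{\dim\cE,n\}$. Then $z_j=\lambda$ if and only if $\delta_j=0$. For all other $j$,
\begin{equation}\label{twosided}
-\frac2\pi\log m-9\le\frac d{|z_j-\lambda|}-\frac d{\delta_j}\le\frac2\pi\log\min\{j,m\}+4 .
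\end{equation}
\end{theorem}
\begin{proof}
We may take $\lambda=0$ and $d=1$. Let $l=\dim(\cL\cap\cE)$, and decompose $\cL=(\cL\cap\cE)\oplus\cL'$ orthogonally. The forms $q_z(u,v)$, $\langle Au,Av\rangle$ and $\langle Eu,v\rangle$ are all block diagonal in this decomposition. Hence the lists $(z_j)$ and $(\delta_j)$ consist of $l$ zeros followed by the lists for $\cL'$, which contain no zeros. The bounds in \eqref{twosided} only weaken as $j$ and $m$ increase. So we may assume that $\cL\cap\cE=\{0\}$.

Give $\cL$ the inner product $[u,v]=\langle Au,Av\rangle$. Define Hermitian operators $L,M,N$ on this space by
\[
[Lu,v]=\langle Au,v\rangle,\qquad[Mu,v]=\langle u,v\rangle,\qquad[Nu,v]=\langle Eu,v\rangle .
\]
Then $Q(z)=I-2zL+z^2M$. The eigenvalues of $N$ are the numbers $\delta_j^{-2}$, and at most $m$ of them are nonzero. From $\|(I-E)u\|\le\|Au\|$ we get
\[
\|L\|\le1\qquad\text{and}\qquad N\le M\le N+I .
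\]
From $|[Lu,v]|=|\langle u,Av\rangle|\le\|u\|\,[v,v]^{1/2}$ we get $L^2\le M$.

Let $X=L+iK$ be given by Lemma~\ref{factor}, with $x_j$ and $\kappa_j$ as in Lemma~\ref{rank}. The factorisation shows that $|x_j|=1/|z_j|$. Since $X^*X=M$,
\begin{equation}\label{sing}
\delta_j^{-1}\le\sigma_j(X)\le(1+\delta_j^{-2})^{1/2}\le\delta_j^{-1}+1 .
\end{equation}
We also have $\kappa_j\le\sigma_j(X)\le\kappa_j+1$, by the min-max principle and $\|L\|\le1$. Thus $|\kappa_j-\delta_j^{-1}|\le1$. In particular $\kappa_j\le1$ for $j>m$, and Lemma~\ref{rank} applies. It gives
\[
\delta_j^{-1}-6-\gamma(10m)\le|x_j|\le\delta_j^{-1}+2+\gamma(j).
\]
For $j>m$ it also gives $|x_j|\le|x_{m+1}|\le2+\gamma(2m)$. The theorem follows, because $6+\gamma(10)<9$ and $2+\gamma(2)<4$.
\end{proof}

\begin{corollary}\label{locking}
Let $\lambda\in\Spec_\dis(A)$ and fix $j$. Along any sequence of trial spaces of dimension at least $j$, we have $z_j\to\lambda$ if and only if $\delta_j\to0$. In that case
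\[
|z_j-\lambda|=\delta_j+O(\delta_j^2).
\]
\end{corollary}

Thus the number of pairs which converge to $\lambda$ is exactly the number of independent eigenvectors captured in the limit. Each pair converges at its own rate, however badly the other eigenvectors are approximated.

\begin{remark}
For a simple eigenvalue with $\delta=\delta_1/d<1/\sqrt8$, Theorem~\ref{main} and \eqref{sing} give
\[
\frac{\delta}{\sqrt{1+\delta^2}}\le\frac{|z_1-\lambda|}d\le\rho_- .
\]
In the notation of Example~\ref{sharp1}, the lower bound is attained by $\cL=\Span\{e_0+\delta e_+\}$. The upper bound is attained in that example.
\end{remark}

We have not optimised the constants $9$ and $4$ in \eqref{twosided}. The logarithmic terms are exact on both sides.

\begin{example}\label{sharp2}
Let
\[
f(w)=\frac{2i}\pi\log\frac1{1-w},\qquad W=f(S_m)=\frac{2i}\pi\sum_{k=1}^{m-1}\frac{S_m^k}k .
\]
On $\D$ we have $|\Re f|<1$ and $\Im f>-1$, so $\|\Re W\|\le1$ and $\Im W\ge-I$. For $u=m^{-1/2}(1,\dots,1)$,
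\[
\langle(\Im W)u,u\rangle=\frac2\pi\sum_{k=1}^{m-1}\frac{m-k}{mk}\ge\frac2\pi(\log m-1).
\]
Both $X=2i+W$ and $X=iy-W$, where $y=1+\|W\|$, satisfy $\Im X\ge I$ and hence $X^*X\ge I$. Lemma~\ref{realise} turns each of them into a trial space of dimension $m$ for the eigenvalue $\lambda=0$ of $A_0$. Here $d=1$, the multiplicity is $m$, and $\delta_j^{-2}=\sigma_j(X)^2-1$.

In the first case the second order spectrum is $\{\pm i/2\}$, while $\sigma_1(X)\ge2+\frac2\pi(\log m-1)$. In the second it is $\{\pm i/y\}$, while $\sigma_m(X)\le y+1-\frac2\pi(\log m-1)$. Respectively,
\[
\frac1{|z_1|}-\frac1{\delta_1}\le-\frac2\pi\log m+2\qquad\text{and}\qquad
\frac1{|z_m|}-\frac1{\delta_m}\ge\frac2\pi\log m-2 .
\]
\end{example}

\begin{remark}
Let $\lambda$ have infinite multiplicity and let $\dim\cL_n\to\infty$. By Theorem~\ref{two-sided}, $z_1\to\lambda$ provided that
\[
\limsup_{n\to\infty}\ \delta_1(\cL_n)\log\dim\cL_n<\frac{\pi d}2 .
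\]
The constant is optimal: in the first case of Example~\ref{sharp2} we have $\delta_1\log m\to\pi/2$ and $|z_1|=1/2$.
\end{remark}

\section{Limit sets and the essential spectrum}

In this section $\cH$ is separable and $\Spec_\ess(A)$ has at least three points. For $c_1<c_2<c_3$, we call
\[
\D[c_1,c_3]\setminus\big(\D(c_1,c_2)\cup\D(c_2,c_3)\big)
\]
the triangle with vertices $c_1,c_2,c_3$. It is the inverse image under $z\mapsto(\Re z,|z|^2)$ of the plane triangle with vertices $(c_k,c_k^2)$. Let $\A$ be the closure of the union of all triangles with vertices in $\Spec_\ess(A)$. For bounded $A$ this is the region studied in \cite{sh00} and \cite[\S5]{bost}. In that case, if $(\cL_n)\in\Lambda_1$, the limit set of $\Spec_2(A,\cL_n)$ contains $\Spec_\dis(A)$ and lies in $\A\cup\Spec_\dis(A)$; \cite[Theorem~12]{bost}. We will prove a converse.

The first step is to approximate an eigenvector while keeping all the second order spectrum at a prescribed place.

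\begin{lemma}\label{hide}
Let $z\in\A$, $c\in\Spec_\ess(A)$ and $\varepsilon>0$. There exist a Hermitian matrix $H$ with $\Spec(H)\subset\Spec_\ess(A)$, a subspace $\cM$, a unit vector $e$ with $He=ce$, and $v\in\cM$, such that
\[
\Spec_2(H,\cM)=\{z',\overline{z'}\},\qquad|z'-z|<\varepsilon,\qquad(2+\|H\|)\|e-v\|<\varepsilon .
\]
\end{lemma}
\begin{proof}
A convex quadrilateral is covered by the two triangles cut off by the diagonal through any chosen vertex. So each triangle with vertices in $\Spec_\ess(A)$ is covered by such triangles having $c$ as a vertex. Hence we can find $z'$, with $|z'-z|<\varepsilon$, in the interior of a triangle with vertices $c,c',c''\in\Spec_\ess(A)$.

Let $F$ be the real M\"obius transformation, with denominator $g$, taking $0,1,-1$ to $c,c',c''$. It maps the triangle with vertices $-1,0,1$ onto the one just found. Under $x\mapsto1/x$, the interior of the former corresponds to the union of
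\[
\Theta=\{x\in\C:|\Re x|<1,\ |x|>1,\ \Im x>0\}
\]
and its complex conjugate. So there is $x_0\in\Theta$ with $F(1/x_0)\in\{z',\overline{z'}\}$.

Let $f$ map $\D$ conformally onto $\Theta$ with $f(0)=x_0$, and let $X=f(S_m)$. Then $\|\Re X\|\le1$ and $\|X^{-1}\|=\|(1/f)(S_m)\|\le1$. Since $\Theta$ is unbounded, $\|X\|\to\infty$ as $m\to\infty$. With $A_0$, $E$ and $J$ from Lemma~\ref{realise}, put $H=F(A_0)$ and $\cM=g(A_0)J\C^m$. By \eqref{map}, $\Spec_2(H,\cM)=\{z',\overline{z'}\}$.

Take a unit vector $u$ with $\|Xu\|=\|X\|$, and set
\[
e=\frac{EJu}{\|EJu\|},\qquad v=\frac{g(A_0)Ju}{g(0)\|EJu\|}.
\]
We have $\|(I-E)Ju\|=1$ and $\|EJu\|\to\infty$, while $\|H\|$ and $\|g(A_0)\|$ are independent of $m$. So any large $m$ will do.
\end{proof}

\begin{theorem}\label{limit}
Let $\cN\subseteq\A$ be non-empty, closed and symmetric about the real axis. There is an increasing sequence $(\cL_n)\in\Lambda_1$ such that
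\[
\lim_{n\to\infty}\Spec_2(A,\cL_n)=\cN\cup\overline{\Spec_\dis(A)} .
\]
\end{theorem}
\begin{proof}
We first construct a sequence $(\cK_n)$ which need not be increasing. Fix $z_0\in\cN$ and a dense sequence $(f_k)$ in $\Dom(A)$. Given $n$, put $\varepsilon=1/n$ and choose a finite set $Z_n\subset\cN$ with $\cN\cap\{|z|\le n\}\subset[Z_n]_\varepsilon$. Represent $A$ as multiplication by a real function $h$ on $L^2$ of a finite measure. Choose $R>0$ and simple functions $g_1,\dots,g_n$, vanishing where $|h|>R$, with $\|f_k-g_k\|_1<\varepsilon$.

For each $c\in\Spec_\ess(A)\cap[-R,R]$, let $H_c,\cM_c,e_c,v_c$ be given by Lemma~\ref{hide} with $z=z_0$. Complete $e_c$ to an orthonormal eigenbasis of $H_c$. In this basis, the form $q_z$ of $H_c$ is diagonal, and its entry at $e_c$ is $(c-z)^2$. By continuity, there is an open interval $I_c\ni c$ of length less than $1$ with the following property. If that entry is replaced by $\int(x-z)^2\,d\nu(x)$, for any probability measure $\nu$ on $I_c$, then the zeros of the pencil on $\cM_c$ remain in $[\{z_0,\overline{z_0}\}]_\varepsilon$.

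Finitely many $I_c$ cover $\Spec_\ess(A)\cap[-R,R]$, and they leave out only finitely many points of $\Spec(A)\cap[-R,R]$. So the $g_k$ lie in the span of normalised indicator functions $\chi_1,\dots,\chi_p$ of disjoint sets, on each of which either $h$ is a constant in $\Spec_\dis(A)$, or $h$ takes values in a single $I_c$. We form three kinds of blocks.
\begin{itemize}
\item[(a)] For each $\chi_l$ of the first type, the line $\Span\{\chi_l\}$.
\item[(b)] For each $\chi_l$ of the second type, a copy of $(H_c,\cM_c)$.
\item[(c)] For each $z\in Z_n$, a pair $(H,\cM)$ given by Lemma~\ref{hide} for this $z$.
\end{itemize}
We map the blocks (b) and (c) linearly into $\Dom(A)$. In (b), send $e_c$ to $\chi_l$. Every other vector of the orthonormal eigenbases has an eigenvalue $c'\in\Spec_\ess(A)$. Send it to a term of a singular sequence for $c'$, that is, a sequence of unit vectors $y_i\rightharpoonup0$ with $(A-c')y_i\to0$. Let $\cK_n$ be the span of the lines (a) and of the images of the subspaces in (b) and (c).

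Choose these terms one after another, far along their sequences. As $Ay_i\rightharpoonup0$ too, the matrices of the forms $\langle u,v\rangle$, $\langle Au,v\rangle$ and $\langle Au,Av\rangle$ on the image vectors come arbitrarily close to diagonal ones. The limiting diagonal entries are $1,c',c'^2$ for the singular vectors, and the moments of the spectral measure of $\chi_l$ for $\chi_l$. The limiting pencil on $\cK_n$ is therefore block diagonal. Its blocks are those of (a), those of (b) modified as allowed above, and those of (c). Moreover, in the limit, the images of the vectors $e_c-v_c$ from different blocks (b) are orthogonal in $\Dom(A)$, with graph norms at most $(2+\|H_c\|)\|e_c-v_c\|<\varepsilon$. Thus, for a suitable choice of terms,
\begin{gather}
\Spec_2(A,\cK_n)\subset[\cN\cup\Spec_\dis(A)]_\varepsilon,\qquad Z_n\subset[\Spec_2(A,\cK_n)]_\varepsilon,\label{incl}\\
\dist_{\Dom(A)}(g_k,\cK_n)\le\varepsilon\|g_k\|\qquad\text{for }k\le n .\notag
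\end{gather}
It follows that $(\cK_n)\in\Lambda_1$. By Corollary~\ref{locking}, every discrete eigenvalue is a limit of second order spectral points. Together with \eqref{incl}, this shows that $(\cK_n)$ has the required limit set.

It remains to make the sequence increasing. By continuity, there are $\eta_n\in(0,1/n)$ with the following property. If $V:\cK_n\to\Dom(A)$ is linear and $\|Vu-u\|_1\le\eta_n\|u\|_1$, then $\Spec_2(A,V\cK_n)$ is within Hausdorff distance $1/n$ of $\Spec_2(A,\cK_n)$. The orthogonal projections $\Pi_n$ of $\Dom(A)$ onto $\cK_n$ converge strongly to $I$. After passing to a subsequence and relabelling, we may assume that
\[
\|\Pi_{n+1}u-u\|_1\le2^{-n}\min_{k\le n}\eta_k\,\|u\|_1\qquad\forall u\in\cK_n .
\]
Then $V_nu=\lim_{p\to\infty}\Pi_p\cdots\Pi_{n+1}u$ exists for $u\in\cK_n$, and $\|V_nu-u\|_1\le\eta_n\|u\|_1$. Since $V_n=V_{n+1}\Pi_{n+1}$ on $\cK_n$, the spaces $\cL_n=V_n\cK_n$ increase. They form a sequence in $\Lambda_1$ with the same limit set as $(\cK_n)$.
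\end{proof}

\begin{example}
Let $A$ be multiplication by $x$ on $L^2(-1,1)$, so that $\A=\overline\D$. There is an increasing sequence of trial spaces, with dense union, whose second order spectra converge to $\{\pm i/2\}$. This set is disjoint from $\Spec(A)$, which answers the last question in \cite{sh13}. The same is true for $A=0\oplus I\oplus(-I)$ with three infinite-dimensional summands, although each of its spectral points is an isolated eigenvalue.
\end{example}

The dimensions of the spaces in Theorem~\ref{limit} grow very quickly. We do not settle the other question in \cite{sh13}, on whether such behaviour persists when this growth is restricted.

\end{document}
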